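\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cone}{\mathcal{C}}
\def\vep{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\SO}{SO}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Singular solutions of weighted partial trace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the uniformly elliptic equations in which a positive linear combination of the ordered eigenvalues of the Hessian vanishes.
In every dimension $n\geq5$, we show that their solutions need not be classical and that no H\"older exponent for the gradient is valid for all choices of the coefficients.
We also exhibit a real analytic, uniformly elliptic equation with a solution that is not $C^{1,1}$.
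\end{abstract}

\maketitle

\section{Introduction}

Equations that balance the eigenvalues of the Hessian against one another describe the values of two-player stochastic games, and they include the Laplace equation and the equations for convex and concave envelopes.
The games were introduced by Blanc--Rossi in \cite{BR}.
For possibly degenerate equations of this kind, interior H\"older estimates were proved by Ferrari--Vitolo in \cite{FV}, by Ferrari--Galise in \cite{FG}, and by Blanc--Han--Parviainen--Ruosteenoja in \cite{BHPR}, and interior Lipschitz estimates by Caneti--Ferrari in \cite{CF}.

Our subject is the weighted partial trace equation
\begin{equation}\label{eq:main}
\M_a(D^2u):=a_1\lambda_1(D^2u)+\cdots+a_n\lambda_n(D^2u)=0.
\end{equation}
Here $\lambda_1\leq\cdots\leq\lambda_n$ are the ordered eigenvalues and the weights $a=(a_1,\dots,a_n)$ are positive constants.
The operator $\M_a$ is uniformly elliptic, so viscosity solutions of \eqref{eq:main} are $C^{1,\beta}$ for some $\beta>0$ depending on $n$ and $a$.
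They are classical when $n=2$, and when the weights are close to each other.
By the Evans--Krylov theorem, they are also classical when the weights are monotone, since $\M_a$ is then convex or concave (see \cite{CC}, and \cite{Collins} for estimates on sums of convex and concave operators).
As far as we know, it has been open whether they are classical for all weights.

For general uniformly elliptic equations, nonclassical solutions were discovered by N.~Nadirashvili and S.~Vl\u{a}du\c{t} in \cite{NV07}.
The examples closest to ours live in $\R^5$, which we identify with the space of traceless symmetric $3\times3$ matrices, and are built from Cartan's cubic
\begin{equation}\label{eq:P}
P(x)=\sqrt6\,\trace(x^3).
\end{equation}
It was shown in \cite{NTV} for $\alpha=1$, and in \cite{NV13} for $0<\alpha<1$, that
\begin{equation}\label{eq:w}
w_\alpha(x)=\frac{P(x)}{|x|^{2-\alpha}}
\end{equation}
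solves some uniformly elliptic equation depending only on the eigenvalues of the Hessian.
Further examples are in \cite{Chu} and, in dimension four, in \cite{Four}.
In these works the operator is constructed to fit the solution, so they give no information on a prescribed equation such as \eqref{eq:main}.
For the special Lagrangian equation, which is not uniformly elliptic, Mooney--Savin found Lipschitz solutions that are not $C^1$ \cite{MS}.
For the same equation, Bhattacharya--Orriols--Skorobogatova found a solution in $C^{1,1}(\R^5)\setminus C^2(\R^5)$ by solving an ordinary differential equation along the level sets of $P$ \cite{BOS}.

We begin with a singular solution of \eqref{eq:main} for explicit weights and polynomial boundary data.
Our conventions are collected in section \ref{sec:prelim}.

\begin{thm}\label{thm:explicit}
Let $K\geq8$, and let $\alpha_K\in(0,1]$ be the positive root of $\alpha^2+(K+5)\alpha=14$.
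Let $u$ be the viscosity solution of
\begin{equation}\label{eq:K}
\begin{cases}
\Delta u+K\lambda_3(D^2u)=0&\hbox{in}~B_1\subset\R^5\\
u=P&\hbox{on}~\partial B_1.
\end{cases}
\end{equation}
Then $u(0)=0$, $\nabla u(0)=0$, and
\begin{equation}\label{eq:growth}
r^{1+\alpha_K}\leq\sup_{B_r}|u|\leq r^{1+2/K}\quad\hbox{for}~0<r\leq1.
\end{equation}
The function $u$ is not twice differentiable at the origin.
If $K>8$, then $\alpha_K<1$ and $u$ is not $C^{1,\beta}$ near the origin for any $\beta\in(\alpha_K,1]$.
\end{thm}

Since $\alpha_K<14/(K+5)$, the bounds \eqref{eq:growth} show that the pointwise H\"older exponent of $\nabla u$ at the origin is comparable to $1/K$.

To fit an operator to a function, as in \cite{NTV,NV13}, one has to show that all differences of its Hessians are uniformly indefinite.
We need no such two-point estimate, because we use $w_\alpha$ only as a barrier.
The symmetries of \eqref{eq:K} force $u$ to vanish on the cone $\{P=0\}$.
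On the side $\{P>0\}$, the function $w_\alpha$ is superharmonic, but three of its five Hessian eigenvalues are positive, and this makes it a subsolution once $K$ is large.
The comparison principle then prevents $u$ from vanishing quickly at the origin.

Our second theorem shows that the phenomenon does not depend on the symmetry of the weights, and that it occurs in all higher dimensions.

\begin{thm}\label{thm:general}
Let $n\geq5$, $\alpha\in(0,1)$, and $a\in(0,\infty)^n$. Set
\[
\rho=\max\Big\{\frac{a_1+a_2}{a_n},\frac{a_{n-1}+a_n}{a_1}\Big\},
\]
and assume that
\begin{equation}\label{eq:hyp}
a_{n-2}\geq288\,(\rho/\alpha)^3(a_1+a_2)\quad\hbox{and}\quad a_3\geq288\,(\rho/\alpha)^3(a_{n-1}+a_n).
\end{equation}
Then \eqref{eq:main} has a nonzero viscosity solution in $\R^n$ that is positively homogeneous of some degree $\gamma\in(1,1+\alpha]$.
This solution is not $C^{1,\beta}$ near the origin for any $\beta\in(\alpha,1]$.
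\end{thm}

Thus, whatever the other weights are, large values of $a_3$ and $a_{n-2}$ produce singular solutions.
In particular, for $n\geq5$ there is an open set of weights for which \eqref{eq:main} has nonclassical solutions, and nonaffine entire solutions of subquadratic growth.
Also, the Lipschitz regularity of \cite{CF} cannot be upgraded to $C^{1,\beta}$ regularity with $\beta=\beta(n)>0$, even among positive weights.
For general $a$, symmetry no longer locates the nodal cone.
We choose it so that the positive homogeneous solutions of Armstrong--Sirakov--Smart \cite{ASS} on its two sides have the same degree.
Our arguments require $n\geq5$, and we leave dimensions three and four open.

The operator $\M_a$ is only Lipschitz, but this is not the cause of the singularities.
Consider the following regularization of the special Lagrangian equation with zero phase:
\begin{equation}\label{eq:slag}
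\sum_{i=1}^5\arctan\big(\lambda_i(D^2u)+\vep\Delta u\big)=0.
\end{equation}

\begin{thm}\label{thm:analytic}
Let $0<\vep<1/14$.
Equation \eqref{eq:slag} is equivalent to $F_\vep(D^2u)=0$ for a real analytic, uniformly elliptic operator $F_\vep$.
There exists $A_0=A_0(\vep)>0$ such that, for every $A\geq A_0$, its viscosity solution in $B_1\subset\R^5$ with boundary values $AP$ satisfies $u(0)=0$, $\nabla u(0)=0$, and
\[
\sup_{B_r}u\geq Ar^{1+14\vep}\quad\hbox{for}~0<r\leq1.
\]
In particular, $u$ is not $C^{1,\beta}$ near the origin for any $\beta\in(14\vep,1]$.
\end{thm}

Section \ref{sec:prelim} recalls the elliptic theory that we use and computes the Hessians of the barriers.
Theorems \ref{thm:explicit}, \ref{thm:general}, and \ref{thm:analytic} are then proved, in this order, in sections \ref{sec:explicit}, \ref{sec:general}, and \ref{sec:analytic}.

\section{Preliminaries}
\label{sec:prelim}

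\subsection{Notation}

The open ball of radius $r$ centered at the origin is $B_r$.
An operator $F$ on symmetric matrices is uniformly elliptic if there are constants $0<\Lambda_0\leq\Lambda_1$ such that
\[
\Lambda_0\trace N\leq F(H+N)-F(H)\leq\Lambda_1\trace N\quad\hbox{whenever}~N\geq0.
\]
All our operators satisfy $F(0)=0$.
We call $F$ a Hessian operator if $F(H)$ depends only on the eigenvalues of $H$, and odd if $F(-H)=-F(H)$.
Equations and inequalities are understood in the viscosity sense, and subsolutions satisfy $F(D^2u)\geq0$.
Homogeneous always means positively homogeneous.

If $N\geq0$, the numbers $\lambda_i(H+N)-\lambda_i(H)$ are nonnegative and add up to $\trace N$.
Hence $\M_a$ is uniformly elliptic with constants $\min_ia_i$ and $\max_ia_i$.
Writing $a^*=(a_n,\dots,a_1)$, we have
\begin{equation}\label{eq:dual}
\M_a(-H)=-\M_{a^*}(H).
\end{equation}

\subsection{Uniformly elliptic equations}

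For uniformly elliptic $F$, we use the following standard facts about the equation $F(D^2u)=0$; see \cite{CC,CIL,SS}.
\begin{enumerate}[(E1)]
\item The comparison principle holds in bounded open sets.
The Dirichlet problem in a ball has a unique solution for continuous boundary values.
\item Solutions are locally $C^{1,\beta}$ for some $\beta>0$, and local uniform limits of solutions are solutions.
The strong maximum principle and Hopf's lemma hold.
\item A solution that vanishes on a $C^2$ portion of the boundary is $C^{1,\beta}$ up to that portion.
The estimate depends on the boundary only through its $C^2$ bounds.
\item A nonnegative subsolution in a ball $B$ with center $x_0$ satisfies $u(x_0)\leq C|B|^{-1}\int_Bu$, where $C$ depends only on the dimension and the ellipticity constants.
\end{enumerate}

The next result is needed only for Theorem \ref{thm:general}.

\begin{thm}[see {\cite[Theorems 1.1 and 1.2]{ASS}}]\label{thm:ASS}
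Let $F$ be uniformly elliptic and homogeneous of degree one.
Let $\Cone$ be the open cone over a smooth, connected, open subset of the unit sphere whose closure is not the whole sphere.
There exist $\gamma>0$ and $\Psi\in C(\overline{\Cone})$, homogeneous of degree $\gamma$, such that
\[
F(D^2\Psi)=0\quad\hbox{and}\quad\Psi>0\quad\hbox{in}~\Cone,\qquad\Psi=0\quad\hbox{on}~\partial\Cone.
\]
The number $\gamma$ is unique, and $\Psi$ is unique up to a positive factor.
\end{thm}

\subsection{The Cartan cubic}

We equip the space $\R^5$ of traceless symmetric $3\times3$ matrices with the norm $|x|^2=\trace(x^2)$.
The group $\SO(3)$ acts isometrically on $\R^5$ by conjugation, and $0$ is its only fixed point.
A function is called invariant if it is constant on the orbits of this action.
Let
\[
d(\theta)=\sqrt{2/3}\,\diag\big(\cos\theta,\,\cos(\theta-2\pi/3),\,\cos(\theta+2\pi/3)\big),
\]
which parametrizes the unit circle of the plane $\Pi$ of diagonal matrices by arc length.
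Its diagonal entries satisfy
\begin{equation}\label{eq:roots}
d_2-d_3=\sqrt2\sin\theta,\quad d_1-d_3=\sqrt2\sin(\theta+\pi/3),\quad d_1-d_2=\sqrt2\sin(\theta+2\pi/3).
\end{equation}
By ordering eigenvalues, we see that every $x\neq0$ is conjugate to $|x|\,d(\theta)$ for exactly one $\theta=\theta(x)\in[0,\pi/3]$.
Moreover,
\begin{equation}\label{eq:theta}
P(x)=|x|^3\cos3\theta(x)\quad\hbox{and}\quad\theta(-x)=\pi/3-\theta(x).
\end{equation}
The function $\theta$ is smooth, with nonzero gradient, where $0<\theta<\pi/3$.

Computations like the following one appear in \cite{NTV,NV13,BOS}.
We include the short proof.

\begin{lem}\label{lem:hessian}
Let $u(x)=|x|^\gamma f(\theta(x))$ with $f\in C^2$.
If $|x|=1$ and $0<\theta(x)<\pi/3$, then the eigenvalues of $D^2u(x)$ are the two eigenvalues of
\[
Q=\begin{pmatrix}\gamma(\gamma-1)f&(\gamma-1)f'\\(\gamma-1)f'&\gamma f+f''\end{pmatrix}
\]
and the three numbers
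\[
\mu_j=\gamma f+f'\cot(\theta+j\pi/3),\quad j=0,1,2.
\]
When $x=d(\theta)$, the gradient $\nabla u(x)$ lies in $\Pi$, the plane $\Pi$ is invariant under $D^2u(x)$, and $Q$ is the matrix of $D^2u(x)|_\Pi$ in the orthonormal basis $d(\theta),d'(\theta)$.
\end{lem}

\begin{proof}
We may assume that $x=d(\theta)$.
The diagonal matrices in $\SO(3)$ have $\Pi$ as their common fixed space, so $\nabla u\in\Pi$ along $\Pi$.
Thus $D^2u(x)$ preserves $\Pi$.
Polar coordinates in $\Pi$ give the matrix $Q$, as well as $p:=\nabla u(x)=\gamma f\,d(\theta)+f'\,d'(\theta)$.

For $i\neq k$, let $R=e_i\otimes e_k-e_k\otimes e_i$ and $E=e_i\otimes e_k+e_k\otimes e_i$.
Differentiating the identity $\nabla u(e^{tR}xe^{-tR})=e^{tR}pe^{-tR}$ at $t=0$ yields
\[
(d_k-d_i)\,D^2u(x)E=(p_k-p_i)E.
\]
So $E$ is an eigenvector with eigenvalue $\gamma f+f'\,(d_k-d_i)'/(d_k-d_i)$.
By \eqref{eq:roots}, these eigenvalues are the $\mu_j$.
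\end{proof}

We apply this to $w_\alpha=|x|^{1+\alpha}\cos3\theta$, with $0\leq\alpha\leq1$, at a point where $|x|=1$ and $0<\theta\leq\pi/6$.
Throughout the paper we abbreviate
\[
c=\cos3\theta\quad\hbox{and}\quad s=\sin(\pi/6-\theta)\in[0,1/2].
\]
Then $c=3s-4s^3$, so that
\begin{equation}\label{eq:cs}
2s\leq c\leq3s.
\end{equation}
We also have
\[
3\sin3\theta\cot(\theta+\pi/3)=3s-12s^3=c-8s^3\quad\hbox{and}\quad\sin3\theta\cot\theta=\cos\theta\,(3-4\sin^2\theta)\in[3c,3].
\]
Since $\cot(\theta+2\pi/3)<0$, Lemma \ref{lem:hessian} gives
\begin{equation}\label{eq:mu}
-9\leq\mu_0\leq(\alpha-8)c,\qquad\mu_1=\alpha c+8s^3,\qquad\mu_2\geq(1+\alpha)c,
\end{equation}
and
\begin{equation}\label{eq:Q}
Q=\begin{pmatrix}\alpha(1+\alpha)c&-3\alpha\sin3\theta\\-3\alpha\sin3\theta&(\alpha-8)c\end{pmatrix}.
\end{equation}
Because $w_\alpha$ is smooth away from the origin, the inequalities for its Hessian that we deduce from these formulas extend to $\theta=0$ by continuity.

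\section{Proof of Theorem \ref{thm:explicit}}
\label{sec:explicit}

We first record what the symmetries imply.

\begin{lem}\label{lem:symmetry}
Let $F$ be an odd, uniformly elliptic Hessian operator on $\R^5$, and let $A>0$.
Let $u$ solve $F(D^2u)=0$ in $B_1$ with $u=AP$ on $\partial B_1$.
Then $u$ is odd and invariant, $\nabla u(0)=0$, and
\[
u=0\quad\hbox{on}~\{P=0\}\cap\overline{B_1}.
\]
\end{lem}

\begin{proof}
The functions $-u(-x)$ and $u(OxO^T)$, for $O\in\SO(3)$, solve the same Dirichlet problem as $u$.
By (E1), they coincide with $u$.
By (E2), $\nabla u(0)$ exists.
It is fixed by $\SO(3)$, so it is zero.

If $P(x)=0$ and $x\neq0$, then $\theta(x)=\theta(-x)=\pi/6$ by \eqref{eq:theta}.
Hence $x$ and $-x$ are conjugate, and $u(x)=u(-x)=-u(x)$.
Finally, $u(0)=0$ because $u$ is odd.
\end{proof}

Set
\[
\Omega=B_1\cap\{P>0\}.
\]
Lemma \ref{lem:symmetry} shows that
\begin{equation}\label{eq:boundary}
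u=Aw_\alpha\quad\hbox{on}~\partial\Omega,\quad\hbox{for every}~\alpha\in(0,1].
\end{equation}
The next lemma tells us which of these functions are subsolutions and which are supersolutions.

\begin{lem}\label{lem:middle}
Let $0<\alpha\leq1$.
At every point with $|x|=1$ and $P(x)>0$,
\[
\Delta w_\alpha=-(14-5\alpha-\alpha^2)\,c\quad\hbox{and}\quad\alpha c\leq\lambda_3(D^2w_\alpha)\leq4\alpha c.
\]
\end{lem}

\begin{proof}
Let $\gamma=1+\alpha$.
Since $\sum_{j=0}^2\cot(\theta+j\pi/3)=3\cot3\theta$, we have $\mu_0+\mu_1+\mu_2=(3\gamma-9)c$.
Adding $\trace Q=(\gamma^2-9)c$, we get
\[
\Delta w_\alpha=(\gamma^2+3\gamma-18)c=-(14-5\alpha-\alpha^2)c.
\]

Let $q_-\leq q_+$ be the eigenvalues of $Q$. From \eqref{eq:Q},
\[
q_-\leq Q_{22}\leq-7c\quad\hbox{and}\quad q_+\geq Q_{11}\geq\alpha c.
\]
By \eqref{eq:mu}, the three eigenvalues $q_+$, $\mu_1$, and $\mu_2$ are all at least $\alpha c$.
This gives the lower bound for $\lambda_3$.

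The eigenvalues $q_-$ and $\mu_0$ are negative, so $\lambda_3\leq\min\{\mu_1,q_+\}$.
If $c^2\leq\alpha$, then \eqref{eq:cs} and \eqref{eq:mu} give $\mu_1\leq\alpha c+c^3\leq2\alpha c$.
If $c^2\geq\alpha$, we use
\[
(q_+-Q_{11})(q_+-Q_{22})=Q_{12}^2\leq9\alpha^2\quad\hbox{and}\quad q_+-Q_{22}\geq7c
\]
to obtain
\[
q_+\leq2\alpha c+\frac{9\alpha^2}{7c}\leq4\alpha c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
The operator $F(H)=\trace H+K\lambda_3(H)$ is $\M_a$ with $a=(1,1,1+K,1,1)$.
It is odd by \eqref{eq:dual}, so Lemma \ref{lem:symmetry} applies with $A=1$.
By Lemma \ref{lem:middle} and homogeneity,
\[
\big(K\alpha-14+5\alpha+\alpha^2\big)c\leq|x|^{1-\alpha}F(D^2w_\alpha)\leq\big(4K\alpha-14+5\alpha+\alpha^2\big)c\quad\hbox{in}~\Omega.
\]
The left-hand side vanishes for $\alpha=\alpha_K$.
The right-hand side is negative for $\alpha=2/K\leq1/4$.
In view of \eqref{eq:boundary}, the comparison principle yields
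\[
w_{\alpha_K}\leq u\leq w_{2/K}\quad\hbox{in}~\Omega.
\]
Evaluating on the ray through $d(0)$ gives the lower bound in \eqref{eq:growth}.
The upper bound follows because $u$ is odd and vanishes on $\{P=0\}$.

If $u$ were twice differentiable at the origin, oddness and $\nabla u(0)=0$ would give $u=o(|x|^2)$.
This contradicts \eqref{eq:growth}, since $\alpha_K\leq1$.
Likewise, $C^{1,\beta}$ regularity near the origin would give $u=O(|x|^{1+\beta})$, which is impossible for $\beta>\alpha_K$.
Finally, $\alpha_8=1$ and $\alpha_K$ is strictly decreasing in $K$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}
\label{sec:general}

The solution will depend on only five variables.
For a symmetric $5\times5$ matrix $H$, let
\[
G_a(H)=\M_a(H\oplus0),
\]
where the zero block has size $n-5$.
This is a uniformly elliptic Hessian operator on $\R^5$, homogeneous of degree one, and $G_a(-H)=-G_{a^*}(H)$.

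For $0<\tau<\pi/3$, consider the cone
\[
\Cone_\tau=\{x\in\R^5\setminus\{0\}:\theta(x)<\tau\}.
\]
Its intersection with the unit sphere is smooth.
It is also connected, being the union of the $\SO(3)$-orbits through an arc.
Let $\gamma_a(\tau)$ and $\Psi_{a,\tau}$ be the degree and the solution given by Theorem \ref{thm:ASS} for $G_a$ in $\Cone_\tau$.
We extend $\Psi_{a,\tau}$ by zero and normalize its maximum on $\partial B_1$ to be one.
By uniqueness, $\Psi_{a,\tau}$ is invariant.

Our goal is to find $\tau$ with $\gamma_a(\tau)=\gamma_{a^*}(\pi/3-\tau)\leq1+\alpha$.
This takes three lemmas.

\begin{lem}\label{lem:compare}
Let $v\in C(\R^5)$ be nonnegative, nonzero, and homogeneous of degree $\kappa>0$.
Suppose that $G_a(D^2v)\geq0$ in $\{v>0\}$, and that $\{v>0\}\subset\Cone_{\tau'}$ for some $\tau'<\tau$.
Then $\gamma_a(\tau)\leq\kappa$.
\end{lem}

\begin{proof}
The function $\Psi_{a,\tau}$ has a positive minimum on $\overline{\Cone_{\tau'}}\cap\partial B_1$.
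Hence, for small $\eta>0$, we have $\eta v\leq\Psi_{a,\tau}$ on the boundary of $\{v>0\}\cap B_1$.
By (E1), the same inequality holds inside.
Choose $x_0\in\partial B_1$ with $v(x_0)>0$.
Then $\eta v(x_0)r^\kappa\leq r^{\gamma_a(\tau)}$ for $0<r<1$, and we let $r\to0$.
\end{proof}

\begin{lem}\label{lem:continuity}
The function $\gamma_a$ is nonincreasing and continuous on $(0,\pi/3)$, and $\gamma_a(\tau)\to\infty$ as $\tau\searrow0$.
\end{lem}

\begin{proof}
Monotonicity follows from Lemma \ref{lem:compare} with $v=\Psi_{a,\tau'}$.

Let $\tau_k\to\tau\in(0,\pi/3)$.
By monotonicity, the degrees $\gamma_a(\tau_k)$ stay in a compact subset of $(0,\infty)$.
Pass to a subsequence along which they converge to some $\kappa>0$.
The functions $\Psi_{a,\tau_k}$ are locally uniformly bounded.
Away from the origin, the hypersurfaces $\partial\Cone_{\tau_k}$ have locally uniform $C^2$ bounds.
So (E2) and (E3), with their estimates, make these functions equicontinuous on compact subsets of $\R^5\setminus\{0\}$.

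A further subsequence converges to a nonnegative function $\Psi$ that is homogeneous of degree $\kappa$, has maximum one on $\partial B_1$, and vanishes outside $\Cone_\tau$.
By (E2), $\Psi$ solves $G_a(D^2\Psi)=0$ in $\Cone_\tau$ and is positive there.
The uniqueness in Theorem \ref{thm:ASS} gives $\kappa=\gamma_a(\tau)$, which proves continuity.

For the last assertion, note that $\Psi_{a,\tau}$ is a subsolution in all of $\R^5$.
Indeed, a test function touching it from above at one of its zeros has a local minimum there, and hence a nonnegative Hessian.
Apply (E4) in the ball of radius $1/2$ centered at a point of $\partial B_1$ where $\Psi_{a,\tau}=1$. We get
\[
1\leq C\,2^{\gamma_a(\tau)}\,|\Cone_\tau\cap B_2|,
\]
with $C$ independent of $\tau$.
Since $|\Cone_\tau\cap B_2|\to0$ as $\tau\searrow0$, the degree tends to infinity.
\end{proof}

For nonsymmetric weights, $G_a(D^2w_\alpha)$ may be negative on $\{P=0\}$, so $w_\alpha$ is no longer a suitable barrier.
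We use instead a power of $w_0=P/|x|^2$, which is strongly convex across this cone.

\begin{lem}\label{lem:barrier}
Under the assumptions of Theorem \ref{thm:general},
\[
\gamma_a(\pi/6)\leq1+\alpha\quad\hbox{and}\quad\gamma_{a^*}(\pi/6)\leq1+\alpha.
\]
\end{lem}

\begin{proof}
The assumptions are unchanged when $a$ is replaced by $a^*$, so we only treat $a$.
Let $v=\max\{w_0,0\}^{1+\alpha}$, which is positive exactly in $\Cone_{\pi/6}$.
We claim that $G_a(D^2v)\geq0$ there.
Granting this, Lemma \ref{lem:compare} gives $\gamma_a(\tau)\leq1+\alpha$ for every $\tau>\pi/6$, and Lemma \ref{lem:continuity} finishes the proof.

By homogeneity, invariance, and continuity, it suffices to check the claim at $x=d(\theta)$ with $0<\theta<\pi/6$.
There $w_0=c$, and
\[
D^2v=(1+\alpha)c^\alpha N,\quad\hbox{where}\quad N=D^2w_0+\frac{\alpha}{c}\,\nabla w_0\otimes\nabla w_0.
\]
We use \eqref{eq:mu} and \eqref{eq:Q} for $w_0$.
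On $\Pi$, we have $D^2w_0=\diag(0,-8c)$ and $\nabla w_0=(c,-3\sin3\theta)$, so $|\nabla w_0|^2=9-8c^2$.
On $\Pi^\perp$, the eigenvalues of $N$ are $\mu_0\geq-9$, $\mu_1=8s^3$, and $\mu_2\geq c$.
The first diagonal entry of $N|_\Pi$ is $\alpha c$, and $8s^3\geq c^3/4$ by \eqref{eq:cs}.
Therefore,
\begin{equation}\label{eq:N}
\lambda_1(N)\geq-9,\qquad\lambda_3(N)\geq\min\{\alpha c,c^3/4\}>0,\qquad\lambda_5(N)\geq\frac{\alpha(9-8c^2)}{c}-8c.
\end{equation}
In particular, $N\oplus0$ has at most two negative eigenvalues, and its three largest eigenvalues are those of $N$. Hence
\begin{equation}\label{eq:GN}
G_a(N)\geq-9(a_1+a_2)+a_{n-2}\lambda_3(N)+a_n\lambda_5(N),
\end{equation}
and the last two terms are positive.

The two numbers in the definition of $\rho$ have product larger than one, so $\rho>1$.
Set $\delta=\alpha/(2\rho)<1/2$.

\smallskip

\noindent\textit{-- Case 1. $c\leq\delta$.}
By \eqref{eq:N},
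\[
\lambda_5(N)\geq\frac{7\alpha}{\delta}-4=14\rho-4\geq9\rho.
\]
Thus $a_n\lambda_5(N)\geq9(a_1+a_2)$.

\smallskip

\noindent\textit{-- Case 2. $c\geq\delta$.}
Since $\delta<\alpha$, \eqref{eq:N} gives $\lambda_3(N)\geq\delta^3/4=\alpha^3/(32\rho^3)$.
By \eqref{eq:hyp}, we obtain $a_{n-2}\lambda_3(N)\geq9(a_1+a_2)$.

\smallskip

In both cases \eqref{eq:GN} shows that $G_a(N)\geq0$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We proceed in three steps.

\medskip

\noindent\textit{-- Step 1. Construction of a function on $\R^5$.}
By Lemma \ref{lem:continuity}, the continuous function $\gamma_a(\tau)-\gamma_{a^*}(\pi/3-\tau)$ tends to $+\infty$ as $\tau\searrow0$ and to $-\infty$ as $\tau\nearrow\pi/3$.
Fix a zero $\tau$, and write
\[
\tau^*=\pi/3-\tau\quad\hbox{and}\quad\gamma=\gamma_a(\tau)=\gamma_{a^*}(\tau^*).
\]
One of $\tau$ and $\tau^*$ is at least $\pi/6$.
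So monotonicity and Lemma \ref{lem:barrier} give $0<\gamma\leq1+\alpha$.

By \eqref{eq:theta}, the cones $\Cone_\tau$ and $-\Cone_{\tau^*}$ are the two sides of the hypersurface $S=\{\theta=\tau\}$.
For $b>0$, let
\[
u(x)=\Psi_{a,\tau}(x)-b\,\Psi_{a^*,\tau^*}(-x).
\]
This function is continuous, invariant, and homogeneous of degree $\gamma$, and it changes sign.
Since $G_a(-H)=-G_{a^*}(H)$, it solves $G_a(D^2u)=0$ on each side of $S$.

By (E3) and Hopf's lemma, the two one-sided gradients of $u$ on $S$ exist, are nonzero and normal to $S$, and point into $\Cone_\tau$.
The set $S\cap\partial B_1$ is a single orbit, so the length of each is a constant multiple of $|x|^{\gamma-1}$.
We choose $b$ so that the two constants agree. Then $u\in C^1(\R^5\setminus\{0\})$.

\medskip

\noindent\textit{-- Step 2. The equation on $S$ and at the origin.}
We check that $u$ is a subsolution. The argument for supersolutions is symmetric.

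Let $\varphi\in C^2$ be such that $u-\varphi$ has a strict local maximum at $x_0\in S$.
For small $\eta>0$, the function $u+\eta|\theta-\tau|-\varphi$ has a local maximum at a point $x_\eta$, with $x_\eta\to x_0$ as $\eta\to0$.
This point is not on $S$, because $u-\varphi$ is $C^1$ while $|\theta-\tau|$ has a convex corner along $S$.
Consequently, for one choice of sign,
\[
G_a\big(D^2\varphi(x_\eta)\pm\eta D^2\theta(x_\eta)\big)\geq0.
\]
Letting $\eta\to0$ gives $G_a(D^2\varphi(x_0))\geq0$.

Now suppose that a $C^2$ function touches $u$ from above at the origin.
Then $u(x)\leq p\cdot x+C|x|^2$ near the origin, for some $p\in\R^5$.
Averaging over $\SO(3)$ removes the linear term and leaves $u(x)\leq C|x|^2$.
This is impossible, since $\gamma<2$ and $u$ takes positive values.
So there are no test functions at the origin.

Thus $G_a(D^2u)=0$ in $\R^5$, and $u\in C^1(\R^5)$ by (E2).
Invariance gives $\nabla u(0)=0$, and therefore $\gamma>1$.

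\medskip

\noindent\textit{-- Step 3. Adding variables.}
If $n=5$, let $U=u$.
If $n>5$, let $U(x,y)=u(x)$ for $(x,y)\in\R^5\times\R^{n-5}$.
Suppose that a quadratic polynomial $\varphi$ touches $U$ from above at $(x_0,y_0)$.
Then $\nabla_y\varphi(x_0,y_0)=0$ and $D^2_y\varphi\geq0$.
For $\eta>0$, the quadratic polynomial
\[
\psi(x)=\min_{y\in\R^{n-5}}\big\{\varphi(x,y)+\eta|y-y_0|^2\big\}
\]
touches $u$ from above at $x_0$, because the minimizing $y$ tends to $y_0$ as $x\to x_0$.
The polynomial $\varphi+\eta|y-y_0|^2-\psi$ is nonnegative, so $D^2\psi\oplus0\leq D^2\varphi+2\eta I$. It follows that
\[
\M_a(D^2\varphi+2\eta I)\geq G_a(D^2\psi)\geq0.
\]
Letting $\eta\to0$, and arguing in the same way from below, we conclude that $U$ solves \eqref{eq:main}.

Finally, $U(0)=0$, $\nabla U(0)=0$, and $\sup_{B_r}U=r^\gamma$ with $\gamma\leq1+\alpha$.
Hence $U$ is not $C^{1,\beta}$ near the origin for $\beta>\alpha$.
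\end{proof}

\section{Proof of Theorem \ref{thm:analytic}}
\label{sec:analytic}

For a symmetric $5\times5$ matrix $H$, write $\Theta(H)=\sum_i\arctan\lambda_i(H)$.
This function is real analytic, being a continuous argument of $\det(I+\sqrt{-1}\,H)$.
The map $t\mapsto\Theta(H-tI)$ has negative derivative and takes both signs.
It therefore has a unique zero $m(H)$, which depends analytically on $H$ by the implicit function theorem.

The function $m$ is odd and nondecreasing, and it depends only on the eigenvalues of $H$.
It also satisfies $m(H+tI)=m(H)+t$, so $0\leq m(H+N)-m(H)\leq\trace N$ for $N\geq0$. Thus
\[
F_\vep(H)=m(H)+\vep\trace H
\]
is an odd, real analytic Hessian operator, uniformly elliptic with constants $\vep$ and $1+\vep$.
By the definition of $m$, the numbers $F_\vep(H)$ and $\Theta(H+\vep(\trace H)I)$ always have the same sign.
So \eqref{eq:slag} and $F_\vep(D^2u)=0$ have the same subsolutions and the same supersolutions.

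\begin{lem}\label{lem:slag}
Let $0<\vep<1/14$ and $\alpha=14\vep$.
There exists $A_0=A_0(\vep)>0$ such that
\[
F_\vep\big(tD^2w_\alpha(x)\big)\geq0\quad\hbox{whenever}~t\geq A_0,~|x|=1,~\hbox{and}~P(x)>0.
\]
\end{lem}

\begin{proof}
Let $\nu_i=\lambda_i(D^2w_\alpha)+\vep\Delta w_\alpha$, regarded on the unit sphere as functions of $\theta$.
We have to show that $\sum_i\arctan(t\nu_i)\geq0$.
By Lemma \ref{lem:middle},
\begin{equation}\label{eq:nu}
\nu_5\geq\nu_4\geq\nu_3\geq\delta c,\quad\hbox{where}\quad\delta=\alpha-\vep(14-5\alpha-\alpha^2)=\vep(5\alpha+\alpha^2)>0.
\end{equation}
At $\theta=\pi/6$, Lemma \ref{lem:hessian} gives
\[
(\nu_1,\dots,\nu_5)=\big(-3\sqrt3,\,-3\alpha,\,0,\,3\alpha,\,3\sqrt3\big).
\]
The $\nu_i$ are Lipschitz functions of $\theta$, and $c$ is comparable to $\pi/6-\theta$ by \eqref{eq:cs}.
Hence there are $c_0\in(0,1)$ and $C>0$, depending only on $\vep$, such that
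\begin{equation}\label{eq:pairs}
\nu_2\leq-\alpha,\qquad\nu_4\geq\alpha,\qquad|\nu_1+\nu_5|+|\nu_2+\nu_4|\leq Cc\qquad\hbox{if}~0<c\leq c_0.
\end{equation}
We take $A_0=\max\{\sqrt3/(\delta c_0),\,2C/\alpha^2\}$.

\smallskip

\noindent\textit{-- Case 1. $c\geq c_0$.}
By \eqref{eq:nu}, three of the five terms are at least $\arctan\sqrt3=\pi/3$.
The other two are larger than $-\pi/2$, so the sum is positive.

\smallskip

\noindent\textit{-- Case 2. $c\leq c_0$.}
On $[\alpha,\infty)$, the derivative of $\nu\mapsto\arctan(t\nu)$ is at most $1/(t\alpha^2)$.
Comparing $\nu_5$ with $-\nu_1$, and $\nu_4$ with $-\nu_2$, we deduce from \eqref{eq:pairs} that
\[
\Big|\sum_{i\neq3}\arctan(t\nu_i)\Big|\leq\frac{Cc}{t\alpha^2}\leq\frac c2.
\]
On the other hand, $t\delta\geq1$, so \eqref{eq:nu} gives $\arctan(t\nu_3)\geq\arctan c\geq c/2$.
Again the sum is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
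Let $\alpha=14\vep$ and $A\geq A_0$.
By Lemma \ref{lem:symmetry}, we have $u(0)=0$ and $\nabla u(0)=0$, and \eqref{eq:boundary} holds.
For $x\in\Omega$,
\[
D^2(Aw_\alpha)(x)=t\,D^2w_\alpha(x/|x|)\quad\hbox{with}\quad t=A|x|^{\alpha-1}\geq A_0.
\]
Lemma \ref{lem:slag} shows that $Aw_\alpha$ is a subsolution in $\Omega$, so $u\geq Aw_\alpha$ there by (E1).
On the ray through $d(0)$, this gives $\sup_{B_r}u\geq Ar^{1+\alpha}$.
As in the proof of Theorem \ref{thm:explicit}, this rules out $C^{1,\beta}$ regularity near the origin for $\beta>\alpha$.
\end{proof}

\end{document}
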